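\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\proj}{proj}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}

\title{The Bateman--Volberg lower bound without counting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bateman and Volberg proved that the $n$-th generation of the four-corner
Cantor set has Favard length at least $c\log n/n$. We give a short,
self-contained proof with $c=1/48$. One change of variables replaces the
angular decomposition, the pair count and the transversality estimate of the
earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K_0=[0,1]^2$. To obtain $\K_{k+1}$ from $\K_k$, replace each square by
its four corner squares of one quarter the side length, which we call its
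\emph{children}. The $4^k$ squares of $\K_k$, of side $4^{-k}$, are the
\emph{cells of generation $k$}. The Favard length of a compact set
$E\subset\R^2$ is
\[
\Fav(E)=\frac1\pi\int_0^\pi|\proj_\theta E|\,d\theta ,
\]
where $\proj_\theta$ is the orthogonal projection onto the line at angle
$\theta$ and $|\cdot|$ is length. We prove the theorem of Bateman and Volberg
\cite[Theorem~1]{BV} in the following explicit form.

\begin{theorem}\label{main}
For every $n\ge1$,
\[
\Fav(\K_n)\ \ge\ \frac{\log(1+6n)}{48\,n}.
\]
\end{theorem}

\subsection*{Previous results}
The bound $\Fav(\K_n)\ge c/n$ is due to Mattila \cite{Mat}, and Bongers
\cite{Bon} gave a short proof of it by convexity. Bateman and Volberg gained
the factor $\log n$ using ideas of Katz \cite{Katz} and Bateman--Katz
\cite{BK}. To my knowledge theirs is still the best lower bound. From above,
Nazarov, Peres and Volberg \cite{NPV} proved
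$\Fav(\K_n)\le C_\tau n^{-\tau}$ for $\tau<1/6$, and Marshall \cite{Mar}
extended this to $\tau<1/5$.

The shortest account of the bound $c\log n/n$ that I know is in Bond--Volberg
\cite[\S2]{BoV}, which quotes the main counting estimate from \cite{BV}.
Chang, Shmerkin and Suomala \cite[Appendix~A]{CSS} adapt the same argument to
grid constructions with one square in each column. The argument has four
parts.
\begin{enumerate}
\item Divide the directions near a special direction into about $\log n$
sectors of widths $4^{-j}$, and apply Cauchy--Schwarz in each.
\item Sort the pairs of squares by angle $4^{-j}$ and distance $4^{-k}$, and
determine which classes contribute to which sector.
\item Prove that class $(j,k)$ contains $O(4^{2n-k-2j})$ pairs.
\item Bound the averaged overlap of each such pair by $O(4^{k-2n})$, using
transversality.
\end{enumerate}

\subsection*{What is new}
The proof below needs none of these four parts. It is still a second moment
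argument, and it keeps the starting point of \cite{BV}: in one direction the
projected squares tile an interval, and squares in a common small cell move at
nearly the same velocity as the direction turns.

The new observation is that, when time is measured by $dt/t$, \emph{making two
intervals approach each other faster can only increase their integrated
overlap}. We may therefore give all the pairs that are first separated in a
given cell the same relative velocity. The intervals then reassemble into
solid blocks, and two adjacent blocks pushed together by a distance $d$ overlap
by at most $d$. No lower bound on the distance between squares is used.

Section~\ref{proof} is the complete proof and relies on no cited result.
Section~\ref{more} records a more general inequality that the same lines give.

\section{Proof of Theorem \ref{main}}\label{proof}

For $0\le t\le1$ put
\[
P_t(x,y)=\frac{(1+t)x+(2-t)y}{3}=\frac{x+2y}{3}+t\,\frac{x-y}{3}.
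\]
This maps a cell with side $r$ and lower left corner $z$ onto
$[P_tz,\,P_tz+r]$. The map $P_0$ sends $(0,0)$, $(\frac34,0)$, $(0,\frac34)$,
$(\frac34,\frac34)$ to $0,\frac14,\frac12,\frac34$, so it maps the four
children of any cell $S$ onto the four quarters of $P_0S$. Hence we can number
the cells $Q_i$ of generation $n$ so that the intervals $I_i=P_0Q_i$ tile
$[0,1]$ from left to right.

Let $v_i$ be the value of $(x-y)/3$ at the lower left corner of $Q_i$. Then
$P_tQ_i=I_i+tv_i$, and $|v_i-v_j|\le r$ whenever $Q_i$ and $Q_j$ lie in a
common cell of side $r$. Define
\[
U(t)=\Bigl|\bigcup_i\,(I_i+tv_i)\Bigr|=|P_t\K_n|,
\qquad
D(t)=\sum_{i<j}\bigl|(I_i+tv_i)\cap(I_j+tv_j)\bigr|.
\]

\begin{lemma}
If $p\colon[0,1]\to[0,1]$ is nonincreasing, then
$\displaystyle\int_0^1D(t)\,p(t)\,\frac{dt}{t}\le 3n\int_0^1p(t)\,dt$.
\end{lemma}

\begin{proof}
Assign each pair $i<j$ to the smallest cell $S$ containing $Q_i$ and $Q_j$.
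Let $r$ be the side of $S$ and let $v=v_i-v_j$, so that $v\le r$. The pair
contributes $|(I_i+tv)\cap I_j|$ to $D(t)$. If $v>0$, substitute $tv=sr$.
Since $dt/t=ds/s$ and $s\le t$, we get
\begin{equation}\label{speed}
\int_0^1|(I_i+tv)\cap I_j|\,p(t)\,\frac{dt}{t}
\ \le\ \int_0^1|(I_i+sr)\cap I_j|\,p(s)\,\frac{ds}{s}.
\end{equation}
This also holds if $v\le0$, because the left side is then zero.

Now fix $S$. For each pair assigned to $S$, the intervals $I_i$ and $I_j$ lie
on opposite sides of one of the three points $c$ that cut $P_0S$ into
quarters. For each such $c$, the tiling property gives
\begin{equation}\label{blocks}
\sum_{I_i\subset[0,c]}\ \sum_{I_j\subset[c,1]}|(I_i+sr)\cap I_j|
=\bigl|[sr,\,c+sr]\cap[c,1]\bigr|\le sr .
\end{equation}
So the sum of \eqref{speed} over the pairs assigned to $S$ is at most
$3r\int_0^1p$. Finally, in each of the generations $0,\dots,n-1$ the sides $r$
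of the cells add up to $1$.
\end{proof}

Fix $t$, and keep each interval $I_i+tv_i$ independently with probability $p$.
By inclusion--exclusion, $U(t)$ is at least the total length of the kept
intervals minus the sum of their pairwise overlaps. Taking expectations,
\begin{equation}\label{thin}
U(t)\ge p-p^2D(t)\qquad\text{for every }p\in[0,1].
\end{equation}
Choose $p=p(t)=1/(1+6nt)$. Then $p^2\le p/(6nt)$, so the Lemma gives
\begin{equation}\label{end}
\int_0^1U\,dt
\ \ge\ \int_0^1p\,dt-\frac1{6n}\int_0^1D\,p\,\frac{dt}{t}
\ \ge\ \frac12\int_0^1p\,dt=\frac{\log(1+6n)}{12\,n}.
\end{equation}

It remains to pass from $t$ to the angle. The vector $(1+t,\,2-t)$ has length
$\ell(t)\le\sqrt5$, and its argument $\theta(t)\in(0,\pi/2)$ satisfies
$\theta'=-3/\ell^2$. Also $|\proj_{\theta(t)}\K_n|=3U(t)/\ell(t)$. Since
$5\sqrt5\,\pi<36$,
\[
\Fav(\K_n)\ \ge\ \frac1\pi\int_0^1\frac{9\,U(t)}{\ell(t)^3}\,dt
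\ \ge\ \frac14\int_0^1U\,dt\ \ge\ \frac{\log(1+6n)}{48\,n}.
\]
This proves Theorem~\ref{main}. \qed

\medskip
The random sampling in \eqref{thin} is a standard device, familiar from the
Chazelle--Sharir--Welzl proof of the crossing number inequality; see
\cite{AZ}.

\section{A general inequality}\label{more}

The proof does not need self-similarity, separation, or intervals of equal
length. It applies to the graph of any step function.

\begin{theorem}\label{general}
Let $0=c_0<c_1<\dots<c_N=1$, let $I_i=[c_{i-1},c_i]$, and let
$G=\bigcup_{i=1}^N I_i\times\{y_i\}$ with $y_i\in\R$. Suppose that
$r_1,\dots,r_{N-1}\ge0$ and $V>0$ satisfy
\[
y_i-y_j\le\max_{i\le k<j}r_k\quad\text{for all }i<j,
\qquad\text{and}\qquad \sum_k r_k\le V .
\]
Then
\[
\Fav(G)\ge\frac{\log(1+2V)}{36\,V}.
\]
\end{theorem}

\begin{proof}
The map $(x,y)\mapsto x+ty$ sends $G$ onto $\bigcup_i(I_i+ty_i)$. Let $U(t)$
be the length of this union and $D(t)$ the sum of the pairwise overlaps.
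Assign each pair $i<j$ to an index $k$ with $i\le k<j$ and $y_i-y_j\le r_k$.
Apply \eqref{speed} and \eqref{blocks} with $r=r_k$ and $c=c_k$, and sum over
$k$. This gives $\int_0^1Dp\,dt/t\le V\int_0^1p\,dt$ for
$p(t)=1/(1+2Vt)$. Since $p^2\le p/(2Vt)$, inequality \eqref{thin} yields
\[
\int_0^1U\,dt\ge\frac12\int_0^1p\,dt=\frac{\log(1+2V)}{4V}.
\]
Finally, substituting $\theta=\arctan t$ and using $2\sqrt2\,\pi<9$,
\[
\Fav(G)\ge\frac1\pi\int_0^1\frac{U(t)}{(1+t^2)^{3/2}}\,dt
\ge\frac19\int_0^1U\,dt.\qedhere
\]
\end{proof}

\subsection*{One square in each column}
Fix $L\ge2$. Starting from $S_0=[0,1]^2$, divide each square into an
$L\times L$ grid and keep one arbitrary square in each column. Let $S_n$ be
the set obtained after $n$ steps, and let $G\subset S_n$ be the union of the
bottom edges of its squares.

For $0\le m<n$, put $r_k=L^{-m}$ at the $(L-1)L^m$ points $c_k$ that are
multiples of $L^{-m-1}$ but not of $L^{-m}$. If the last common ancestor of
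two squares has side $L^{-m}$, then the heights of their bottom edges differ
by at most $L^{-m}$, and one of these points separates their horizontal
projections. So Theorem~\ref{general} applies with $V=(L-1)n$ and gives
$\Fav(S_n)\ge c_L\log n/n$, the bound of \cite[Appendix~A]{CSS}.

When the squares are chosen uniformly and independently, the expectation of
$\Fav(S_n)$ is comparable to $\log n/n$ \cite[Theorem~1.1]{CSS}. Hence the
order $\log V/V$ in Theorem~\ref{general} is best possible as $V\to\infty$.

\subsection*{The Sierpi\'nski Cantor set}
Start from an equilateral triangle with base $[0,1]\times\{0\}$, and
repeatedly replace each triangle by its three corner triangles of one third
the size. The bases of the three children lie over the three thirds of the
base of their parent. The same choice of $r_k$, with $L=3$ and $V=2n$, shows
that generation $n$ has Favard length at least $\log(1+4n)/(72n)$. This
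recovers \cite[Theorem~3]{BV}.

\end{document}
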